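\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Free energy calculations across hidden barriers by simulated tempering with inverted umbrella potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a simulated tempering method in which the umbrella potentials are turned upside down and the reaction coordinate is kept at the maximum of the biased energy.
The other coordinates feel only physical forces, and the potential of mean force is recovered exactly with bounded weights.
For overdamped dynamics at inverse temperature $\beta$, we prove that an error $\varepsilon k_{\rm B}T$ is reached in time $O(\beta^2+\beta/\varepsilon^2)$ under an explicit curvature condition, which allows barriers orthogonal to the reaction coordinate.
Across such a barrier, simulated tempering umbrella sampling and all other equilibrium schemes that bias only this coordinate need a time exponential in $\beta$.
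Without the curvature condition, the asymptotic variance of the new method exceeds that of simulated tempering umbrella sampling by at most a temperature-independent factor.
The results are analytical, and no simulations are reported.
\end{abstract}

\maketitle

A reaction in solution, such as a proton transfer, poses two sampling problems.
The reaction coordinate has to cross its own barrier, and the solvent has to rearrange.
The rearrangement may involve a \emph{hidden} barrier, which remains when the reaction coordinate is held fixed.
Both problems are severe in first principles molecular dynamics, where trajectories are short.

Generalized ensembles deal well with the first problem.
Umbrella sampling (US)~\cite{TV} has been combined with replica exchange (REUS)~\cite{REUS} and with simulated tempering~\cite{ST}.
The latter combination, simulated tempering umbrella sampling (STUS), is due to Mori and Okamoto~\cite{MO}, who found that it gave a better potential of mean force (PMF) than US for aqueous malonaldehyde.
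Later work improved the label moves~\cite{Gibbs,ISST} and the weights~\cite{AWH,TSS}.
The convergence guarantees that we know for biasing a reaction coordinate require fast relaxation at fixed values of that coordinate, in at least part of its range~\cite{ABF}.
In particular, the recent polynomial bound for US by Lee, Santana-Gijzen, and Weare~\cite{LSW} assumes a logarithmic Sobolev inequality for the conditional distributions.
A hidden barrier makes its constant exponentially large.

The usual remedies for the second problem are to raise the temperature~\cite{ITS} or to bias a second variable.
If the energy is linear in a control parameter, one can bias the conjugate variable, as in the multicanonical~\cite{MUCA} and Gaussian~\cite{CH} ensembles, generalized replica exchange~\cite{gREM}, and energy gap sampling~\cite{Warshel}.
For nonlinear coupling, the orthogonal space random walk~\cite{OSRW} biases both the coordinate and its generalized force.
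It needs a two-dimensional bias and mixed second derivatives of the energy, and we know of no bound on its cost.
Feedback on a parameter has also been used to trace unstable branches in microscopic simulations~\cite{SMK}.

In this article we present \emph{inverted STUS}.
It has one label, needs only energies and forces, acts only on the reaction coordinate, and does not require linear coupling.
We prove that it is exact (Theorem 1) and that its cost is polynomial under a condition that allows hidden barriers (Theorem 2 and the Proposition).
We then show that it is exponentially faster than STUS and its equilibrium successors across such barriers (Theorem 3), and that its variance is never much larger than that of STUS (Theorem 4).

We write a configuration as $(\xi,x)$, where $\xi$ is the reaction coordinate and $x$ collects the other $n$ coordinates.
A curvilinear $\xi$ is brought to this form by a change of variables, with the Jacobian absorbed in the energy.
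We assume that $x$ lies in a compact convex region $D$ with a smooth reflecting boundary, and that the potential energy $E(\xi,x)$ is smooth.
With $\beta=1/k_{\rm B}T$, the PMF and the conditional distribution are
\begin{align}
F(\xi)&=-\beta^{-1}\ln\int_D dx\,e^{-\beta E(\xi,x)},\\
\pi_\xi(x)&=e^{-\beta[E(\xi,x)-F(\xi)]}.
\end{align}
We want $F$, up to a constant, on a compact interval $I$.
Throughout, $\nabla$ acts on $x$.

Choose a smooth function $H(\xi)$ and put
\begin{equation}
\eta=H'-\partial_\xi E,\quad c=\partial_\xi\eta,\quad b=\nabla\partial_\xi E=-\nabla\eta .
\end{equation}
We require that $H$ be more strongly curved than $E$, so that for all $(\xi,x)$
\begin{equation}
0<\kappa_-\le c\le\kappa_+ .
\end{equation}
Such an $H$ exists whenever $\partial_\xi^2E$ is bounded.
A natural choice is $E(\xi,x_0)+\kappa\xi^2/2$, obtained from one scan with the solvent frozen at $x_0$.
Let $\Lambda$ be a compact interval that contains the values of $\eta$ on $I\times D$.
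The set $\Omega=\{(\xi,x):\eta\in\Lambda\}$ is compact, and we let $B$ bound $|b|$ on it.

For $\lambda\in\Lambda$, the inverted umbrella and its window potential are
\begin{align}
V_\lambda(\xi)&=\lambda\xi-H(\xi),\\
\Phi_\lambda(x)&=\max_{\xi\in\mathbb R}\,[E(\xi,x)+V_\lambda(\xi)] .
\label{eq:phi}
\end{align}
For $H=k\xi^2$, $V_\lambda$ is a harmonic umbrella with its sign reversed, up to a constant.
The bracket in Eq.~(\ref{eq:phi}) is strongly concave in $\xi$ and has derivative $\lambda-\eta$.
Its unique maximizer $\zeta_\lambda(x)$ therefore solves $\eta(\zeta_\lambda,x)=\lambda$, and for every $\xi$
\begin{equation}
0\le\Phi_\lambda(x)-E(\xi,x)-V_\lambda(\xi)\le\frac{[\lambda-\eta(\xi,x)]^2}{2\kappa_-}.
\label{eq:gap}
\end{equation}
Implicit differentiation gives
\begin{gather}
\partial_\lambda\Phi_\lambda=\zeta_\lambda,\quad
\partial_\lambda\zeta_\lambda=1/c,\quad
\nabla\zeta_\lambda=b/c,\label{eq:der}\\
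\nabla\Phi_\lambda=\nabla E,\quad
\nabla\nabla\Phi_\lambda=G\equiv\nabla\nabla E+\frac{bb^{\mathsf T}}{c},
\label{eq:G}
\end{gather}
with the right-hand sides evaluated at $(\zeta_\lambda(x),x)$.

Equation (\ref{eq:G}) contains the mechanism.
The solvent feels only the physical force, yet it is stiffened along the direction $b$ in which it couples to $\xi$.
Letting $\xi$ relax to a minimum would soften this direction instead.
Positivity of $G$ is the ``interaction dominance'' condition of minimax optimization~\cite{GLWM}.
In the special case $E=U(\xi)+E_0(x)-\xi Y(x)$ with $H=U+\kappa\xi^2/2$, one finds $\Phi_\lambda=E_0+(Y-\lambda)^2/2\kappa$.
This is the known Gaussian ensemble~\cite{CH,gREM}, which Eq.~(\ref{eq:phi}) extends to arbitrary coupling.

Take $M\ge2$ equally spaced labels with $\Lambda=[\lambda_1,\lambda_M]$ and a spacing $\delta$ such that
\begin{equation}
\beta\delta^2\le\kappa_- .
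\label{eq:delta}
\end{equation}
We abbreviate the subscript $\lambda_m$ to $m$.
Let $\mu_\lambda=e^{f_\lambda-\beta\Phi_\lambda}$ be the normalized window distribution.
The state $(m,x)$ is sampled from
\begin{equation}
W_m(x)=\mathcal Z^{-1}e^{-\beta\Phi_m(x)+a_m}=w_m\mu_m(x),
\end{equation}
where $\mathcal Z$ normalizes $W$, and $w_m\propto e^{a_m-f_m}$ is the probability of label $m$.
The simulation alternates two steps.
(1) Advance $x$ by constant-temperature dynamics in $\Phi_m$, keeping $\xi=\zeta_m(x)$.
(2) Propose $m'=m\pm1$ and, if $1\le m'\le M$, accept it with probability
\begin{equation}
\min\left(1,e^{-\beta[\Phi_{m'}(x)-\Phi_m(x)]+a_{m'}-a_m}\right).
\end{equation}

To recover the PMF, let $\chi_m(\lambda)=\max(0,1-|\lambda-\lambda_m|/\delta)$.
These functions sum to one on $\Lambda$.
Let $\hat P(\xi)$ be the time average, over a run of length $t$, of
\begin{equation}
A_\xi(m,x)=\chi_m(\eta(\xi,x))\,e^{\beta[\Phi_m(x)-E(\xi,x)]-a_m}.
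\end{equation}
The estimate of $F(\xi)$ is $-\beta^{-1}\ln\hat P(\xi)$.
Only values of $\xi$ within $\delta/\kappa_-$ of $\zeta_m(x)$ contribute, and only energy differences at fixed $x$ are needed.

\textit{Theorem 1.}
For any $a_m$ and any $\xi\in I$, the mean of $A_\xi$ under $W$ is $P(\xi)=\mathcal Z^{-1}e^{-\beta F(\xi)}$.
Moreover,
\begin{equation}
\pi_\xi(x)\le\sqrt e\,\mu_m(x)\quad\text{if}\quad|\eta(\xi,x)-\lambda_m|\le\delta .
\label{eq:dom}
\end{equation}
Hence the normalized weight $h_\xi=A_\xi/P(\xi)=\chi_m\pi_\xi/(w_m\mu_m)$ is at most $\sqrt e/w_m$.

\textit{Proof.}
We have $W_mA_\xi=\mathcal Z^{-1}\chi_m(\eta)e^{-\beta E}$.
Summing over $m$ and integrating over $x$ gives the mean.
Exponentiating the left inequality of Eq.~(\ref{eq:gap}) and integrating over $x$ gives
$f_m\ge\beta[F(\xi)+V_m(\xi)]$.
If $|\eta-\lambda_m|\le\delta$, the right inequality and Eq.~(\ref{eq:delta}) give
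$\beta\Phi_m\le\beta[E+V_m(\xi)]+1/2$.
Thus $f_m-\beta\Phi_m\ge\beta(F-E)-1/2$, which is Eq.~(\ref{eq:dom}). $\square$

The windows therefore cover every conditional distribution $\pi_\xi$, including all of its hidden states.
This holds for any landscape and does not depend on the dynamics used to sample $W$.

To study efficiency, we use overdamped Langevin dynamics with unit mobility,
$dx=-\nabla\Phi_m\,dt+\sqrt{2/\beta}\,d\mathcal B_t$, where $\mathcal B_t$ is Brownian motion.
Each neighboring label is proposed at rate $\nu$, and cost is measured in simulated time.
We suppose that $w_m\ge1/(RM)$ for some $R\ge1$, and show below how to achieve $R=e^2$.

For a test function $g=(g_1(x),\dots,g_M(x))$, put
\begin{align}
S&=\beta^{-1}\sum_m\int dx\,\mu_m|\nabla g_m|^2,\\
j_m&=\int dx\,\min(\mu_m,\mu_{m+1})\,(g_{m+1}-g_m)^2,
\end{align}
and $J=\sum_{m<M}j_m$.
The process is reversible.
Its Dirichlet form $\mathcal E(g)$ is $S+\nu J$ with each $\mu_m$ replaced by $w_m\mu_m$, so
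\begin{equation}
S+\nu J\le RM\,\mathcal E(g).
\label{eq:dir}
\end{equation}
We use the following standard fact~\cite{KV}.
For a stationary reversible process and an observable $h$ of mean zero, $t$ times the variance of the time average of $h$ increases with $t$ to
\begin{equation}
\sigma^2(h)=2\sup_g\,\langle hg\rangle^2/\mathcal E(g).
\label{eq:kv}
\end{equation}

We say that the windows relax at rate $\alpha$ if, for all $\lambda\in\Lambda$ and all smooth $g$,
\begin{equation}
\mathrm{Var}_{\mu_\lambda}(g)\le\frac1{\alpha\beta}\int dx\,\mu_\lambda|\nabla g|^2 .
\label{eq:poinc}
\end{equation}
This is a condition on the inverted windows $\mu_\lambda$.
It does not require fast relaxation in $\pi_\xi$.

\textit{Theorem 2.}
Assume Eq.~(\ref{eq:poinc}), $\beta\delta^2\le\min(\kappa_-,\alpha\kappa_-^2/B^2)$, and $\nu\ge\alpha/2$.
Then a stationary run satisfies, for every $\xi\in I$ and $t>0$,
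\begin{equation}
\left\langle\left[\hat P(\xi)/P(\xi)-1\right]^2\right\rangle\le\frac{28RM^2}{\alpha t}.
\label{eq:main}
\end{equation}

\textit{Proof.}
We split fluctuations into parts within and between windows, as in decomposition arguments for tempering~\cite{decomp}.
Equations (\ref{eq:der}) and (\ref{eq:poinc}) give
\begin{equation}
\mathrm{Var}_{\mu_\lambda}(\zeta_\lambda)\le\frac{B^2}{\alpha\beta\kappa_-^2}\le\frac1{\beta^2\delta^2}.
\label{eq:varz}
\end{equation}
Since $\partial_\lambda\mu_\lambda=-\beta(\zeta_\lambda-\langle\zeta_\lambda\rangle)\mu_\lambda$, we have $\int|\mu_{m+1}-\mu_m|\le1$.
Hence $\int\min(\mu_m,\mu_{m+1})\ge1/2$.

Let $\bar g_m$ and $v_m$ be the mean and variance of $g_m$ under $\mu_m$, so that $\sum_mv_m\le S/\alpha$.
Write $\bar g_{m+1}-\bar g_m$ as the sum of $\bar g_{m+1}-g_{m+1}$, $g_{m+1}-g_m$, and $g_m-\bar g_m$.
Squaring and integrating against $\min(\mu_m,\mu_{m+1})$ gives
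\begin{equation}
(\bar g_{m+1}-\bar g_m)^2\le6(v_m+v_{m+1}+j_m).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
(\max_m\bar g_m-\min_m\bar g_m)^2\le6(M-1)(2S/\alpha+J).
\label{eq:osc}
\end{equation}

The numbers $p_m=\int dx\,\chi_m\pi_\xi$ sum to one, and
\begin{align}
\langle(h_\xi-1)g\rangle={}&\sum_m\int dx\,\chi_m\pi_\xi(g_m-\bar g_m)\nonumber\\
&+\sum_m(p_m-w_m)\bar g_m .
\end{align}
By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:dom}), the square of the first sum is at most $\sqrt e\,S/\alpha$.
The square of the second is bounded by Eq.~(\ref{eq:osc}).
Using $(X+\sqrt{M-1}\,X')^2\le M(X^2+X'^2)$ and Eq.~(\ref{eq:dir}), we obtain
\begin{equation}
\langle(h_\xi-1)g\rangle^2\le M\Big(\frac{14S}{\alpha}+6J\Big)\le\frac{14RM^2}{\alpha}\,\mathcal E(g).
\end{equation}
Equation (\ref{eq:kv}) completes the proof. $\square$

The next statement gives conditions under which $\alpha$ does not depend on temperature.

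\textit{Proposition.}
(a) If the eigenvalues of $G$ are at least $\alpha>0$ on $\Omega$, Eq.~(\ref{eq:poinc}) holds for all $\beta$.

(b) Suppose only that $G$ is positive definite at the points of $\Omega$ where $\nabla E=0$.
Suppose also that $E$ has a positive outward normal derivative at the points of $\Omega$ with $x\in\partial D$.
Then Eq.~(\ref{eq:poinc}) holds with a fixed $\alpha>0$ for all sufficiently large $\beta$.

\textit{Proof.}
Part (a) follows from Eq.~(\ref{eq:G}) and the Brascamp--Lieb inequality~\cite{BL}.
The latter implies Eq.~(\ref{eq:poinc}) for any density proportional to $e^{-\beta\Phi}$ on a convex set on which $\nabla\nabla\Phi\succeq\alpha$.

In case (b), every stationary point of $\Phi_\lambda$ is a nondegenerate minimum, and steepest descent never leaves $D$.
The basins of attraction are open and disjoint, and they cover the connected set $D$.
There is therefore exactly one minimum $x_\lambda$, and it depends continuously on $\lambda$.
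By compactness, there are positive constants $r$, $\gamma$, $\alpha_0$, and $L\ge\alpha_0$, independent of $\lambda$, with the following properties.
On the ball $O\subset D$ of radius $r$ about $x_\lambda$ we have $\nabla\nabla\Phi_\lambda\succeq\alpha_0$, outside $O$ we have $|\nabla\Phi_\lambda|\ge\gamma$, and everywhere $\nabla\!\cdot\!\nabla\Phi_\lambda\le L$.

We now apply the Lyapunov method of Ref.~\cite{BBCG}.
Expand $\int\mu_\lambda|\nabla g-\beta g\nabla\Phi_\lambda/2|^2\ge0$ and integrate the cross term by parts.
The hypothesis on the normal derivative allows us to drop the boundary term, and we get
\begin{align}
e_\lambda&\equiv\beta^{-1}\int\mu_\lambda|\nabla g|^2\nonumber\\
&\ge\int\mu_\lambda\,g^2\Big(\frac\beta4|\nabla\Phi_\lambda|^2-\frac12\nabla\!\cdot\!\nabla\Phi_\lambda\Big).
\end{align}
For $\beta\ge4L/\gamma^2$, the bracket is at least $L/2$ outside $O$ and at least $-L/2$ inside.
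Shift $g$ so that $\int_O\mu_\lambda g=0$.
The Brascamp--Lieb inequality on $O$ gives $\int_O\mu_\lambda g^2\le e_\lambda/\alpha_0$.
Thus $\int_D\mu_\lambda g^2\le2e_\lambda/L+2e_\lambda/\alpha_0\le4e_\lambda/\alpha_0$, and we may take $\alpha=\alpha_0/4$. $\square$

The curvature condition in (b) concerns only the hysteresis curve $\nabla E=0$.
On stable branches it is automatic.
At a spinodal with one soft mode, it says that $b$ is not orthogonal to that mode.
On a branch with one unstable direction, the identity
\begin{equation}
\det G=\left[1+b^{\mathsf T}(\nabla\nabla E)^{-1}b/c\right]\det\nabla\nabla E
\end{equation}
shows that it is equivalent to $d(\partial_\xi E)/d\xi>H''$ along the branch.
The condition is invariant under smooth changes of the variables $x$.
The hidden coordinate may thus be an unknown nonlinear function of the atomic positions, and the height of its barrier is unrestricted.

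As in STUS, the $a_m$ come from a preliminary calculation.
Under the hypotheses of Theorem 2, we use $df_\lambda/d\lambda=\beta\langle\zeta_\lambda\rangle$.
For each interval $[\lambda_m,\lambda_{m+1}]$, draw $125M$ independent pairs, with $\lambda$ uniform in the interval and $x$ from $\mu_\lambda$.
Set $a_1=0$, and let $a_{m+1}-a_m$ be the sample mean of $\beta\delta\zeta_\lambda(x)$.
This is an unbiased estimate of $f_{m+1}-f_m$.

The derivative $d\langle\zeta_\lambda\rangle/d\lambda=\langle1/c\rangle-\beta\,\mathrm{Var}(\zeta_\lambda)$ is a difference of two numbers in $[0,1/\beta\delta^2]$.
So $\beta\delta\langle\zeta_\lambda\rangle$ varies by at most 1 over the interval, and by Eq.~(\ref{eq:varz}) each sample has variance at most $5/4$.
Kolmogorov's maximal inequality gives $\max_m|a_m-f_m+f_1|\le1$ with probability at least $0.99$.
In that event we may take $R=e^2$.

Each sample can be produced by a fixed-window run started from the uniform distribution on $D$.
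The initial $\chi^2$ divergence is at most $e^{\beta(\max\Phi_\lambda-\min\Phi_\lambda)}$, and it decays at least as fast as $e^{-2\alpha t}$.
Runs of length $O((\beta+\ln M)/\alpha)$ therefore make the combined total variation error smaller than $0.01$.
One more such run, at a uniformly chosen label, starts the production run from a density at most $R$ times $W$, up to the same error.
This start multiplies error probabilities by at most $R$.

Under either part of the Proposition we can take $M=O(\sqrt\beta)$.
Chebyshev's inequality and Eq.~(\ref{eq:main}) then give our main bound.
\emph{For $0<\varepsilon\le1$ and any given $\xi_1,\xi_2\in I$, the difference $F(\xi_2)-F(\xi_1)$ is obtained within $\varepsilon k_{\rm B}T$, with probability at least $0.9$, in total time}
\begin{equation}
O(\beta^2+\beta/\varepsilon^2).
\label{eq:cost}
\end{equation}
The first term is the preliminary calculation, so no equilibrium sample or free energy has to be supplied.

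As an application, we treat a model of proton transfer in a bistable polar environment.
Let $x=(y,x')$, where $y$ is a polarization and $x'$ is a bath of any dimension, and let
\begin{equation}
E=U(\xi)+\tfrac14(y^2-1)^2-\xi y+\tfrac12|x'|^2+Q(\xi,x).
\label{eq:model}
\end{equation}
The bare proton potential $U$ is an arbitrary smooth function, for example a double well.
The nonlinear coupling $Q$ is also arbitrary, except that $Q$, its full gradient, and its full Hessian have norm at most $1/20$.
The region $D$ lies in $|y|\le2$ and contains the points $(\pm1,0)$, and $I=[-1,1]$.

We use $H=E(\xi,0)+\xi^2/10$, so the algorithm is not told which coordinate is $y$.
Then $1/10\le c\le3/10$, $B=1.05$, and $\Lambda=[-2.3,2.3]$ is sufficient.
For a unit vector $v=(v_y,v')$ we have $(b\cdot v)^2\ge v_y^2/2-1/400$, and so
\begin{equation}
v^{\mathsf T}Gv\ge-v_y^2+|v'|^2-\frac1{20}+\frac{10}3\Big(\frac{v_y^2}2-\frac1{400}\Big)\ge\frac35 .
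\end{equation}
Part (a) of the Proposition applies with $\alpha=3/5$.
The bound (\ref{eq:main}) is independent of $U$, $Q$, and the size of the bath.

We now compare with the conventional methods.
We say that a \emph{hidden barrier} of height $\Gamma$ separates $\xi_1,\xi_2\in I$ if there is a smooth function $s:D\to[0,1]$ with two properties.
First, $s=0$ near the global minima of $E(\xi_1,\cdot)$ and $s=1$ near those of $E(\xi_2,\cdot)$.
Second, on the support $\Sigma$ of $\nabla s$,
\begin{equation}
E(\xi,x)\ge\min_DE(\xi,\cdot)+\Gamma\quad\text{for all }\xi\in I.
\end{equation}

The model (\ref{eq:model}) has such a barrier, with $\xi_1=-1$, $\xi_2=1$, and $\Gamma=1/10$.
To see this, let $s$ rise from 0 to 1 across $|y|\le1/4$, and compare energies with those at $x=(\pm1,0)$.
For every real $\xi$, the excess energy in this strip is at least $(15/16)^2/4-1/10>1/10$.
The same comparison puts the minima for $\xi=\pm1$ on opposite sides of the strip.

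An \emph{equilibrium scheme} runs $K$ replicas, each for a time $t/K$, with $\xi\in I$.
Each $x$ follows overdamped dynamics with the force $-\nabla E(\xi,x)$.
The values of $\xi$ and any labels may be moved by any rule, reversible or not, subject to three conditions.

(i) The replicas start from independent samples of ensembles $\propto e^{-\beta[E+V^{(i)}(\xi)]}$.
The biases $V^{(i)}$, the rule for the initial labels, and all other parameters are fixed in advance.

(ii) At every time, for a replica picked at random, the distribution of $x$ given $\xi$ is $\pi_\xi$.

(iii) The rule and the final estimator learn about $E$ only from the trajectories, the forces along them, and differences $E(\xi',x)-E(\xi,x)$ at visited $x$.

This class contains stationary US, REUS, and STUS, with any umbrellas, weights, and label moves, including infinitely fast switching.
It also contains any adaptive bias along $\xi$ once the bias is frozen.
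The estimator may be a histogram, the multistate Bennett acceptance ratio (MBAR)~\cite{MBAR}, or thermodynamic integration.

\textit{Theorem 3.}
Let a hidden barrier of height $\Gamma$ separate $\xi_1$ and $\xi_2$, and let $\Gamma'<\Gamma$.
The following holds for all sufficiently large $\beta$.
If $0<\varepsilon\le1/(3\sqrt K)$ and $K+t\le e^{\beta\Gamma'}$, then every equilibrium scheme misses $F(\xi_2)-F(\xi_1)$ by more than $\varepsilon k_{\rm B}T$ with probability at least $1/3$, for at least one of the potentials $E$ and $E+3\varepsilon s/\beta$.

\textit{Proof.}
For the potential $E+\theta s/\beta$, the derivative of $\beta[F(\xi_2)-F(\xi_1)]$ with respect to $\theta$ is $\langle s\rangle_{\xi_2}-\langle s\rangle_{\xi_1}$.
It tends to 1 as $\beta\to\infty$, uniformly for $0\le\theta\le1$.
The answers for $\theta=0$ and $\theta=3\varepsilon$ thus differ by more than $2\varepsilon k_{\rm B}T$, and no estimate is correct for both.

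Since $0\le s\le1$, Hoeffding's lemma bounds the relative entropy between the two initial distributions of one replica by $(3\varepsilon)^2/8$.
By Pinsker's inequality, the initial states for the two potentials can be coupled so that they differ with probability at most $3\varepsilon\sqrt K/4\le1/4$.
If they agree, we use the same random numbers in both runs.
By (iii), the data then coincide until some replica enters $\Sigma$.

Fix $\Gamma''$ between $\Gamma'$ and $\Gamma$.
Choose a smooth $\psi:D\to[0,1]$ that equals 1 on $\Sigma$, has zero normal derivative on $\partial D$, and is supported where $E(\xi,x)>\min_DE(\xi,\cdot)+\Gamma''$ for all $\xi\in I$.
Below, $C$ denotes constants that depend only on the landscape.
The drift of $\psi(x)$ is $-\nabla E\cdot\nabla\psi+\beta^{-1}\nabla\!\cdot\!\nabla\psi$.
For $\beta\ge1$ it is bounded by $C$, and it vanishes outside the support of $\psi$.

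Apply It\^o's formula to each replica, stopped on entering $\Sigma$, and sum over the replicas.
By (ii), the probability of any entry is at most
\begin{equation}
C(K+t)\max_{\xi\in I}\pi_\xi(\mathrm{supp}\,\psi)\le C(K+t)\beta^ne^{-\beta\Gamma''}.
\end{equation}
The last step bounds the partition function from below by integrating over the copy of $D$ shrunk by the factor $1/\beta$ about a minimum.
For large $\beta$, the right-hand side is less than $1/12$.
The two estimates therefore coincide with probability at least $2/3$, so the two failure probabilities sum to at least $2/3$. $\square$

Thus an equilibrium scheme needs an Arrhenius time to improve on the $K^{-1/2}$ accuracy of its initial samples.
Inverted STUS uses only the information allowed in (iii), and it escapes the bound by giving up (ii).
The perturbation $3\varepsilon s/\beta$ leaves $\eta$, $b$, and $c$ unchanged and reduces $\alpha$ by at most a factor $e$~\cite{HS}, so Eq.~(\ref{eq:cost}) holds for both potentials.
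The speedup is exponential for every landscape that satisfies the Proposition and has a hidden barrier.

It remains to ask what is lost when the Proposition does not apply.
Consider the logarithm $\Theta$ of the ratio of the Boltzmann probabilities of two bins $I_1,I_2\subset I$.
Inverted STUS estimates it by $\ln(\int_{I_1}\hat P/\int_{I_2}\hat P)$, with asymptotic variance $\sigma^2_{\rm inv}$.

As the competitor, take STUS on $I\times D$ with unit mobility, any umbrellas and weights, and any label move that obeys detailed balance, at any positive rate.
Let $q(\xi)$ be its stationary density of $\xi$.
Let $\sigma^2_{\rm STUS}$ be the asymptotic variance of any estimator of $\Theta$ that is a differentiable functional of the empirical distribution of $(\xi,m)$ and is consistent for every $E$.
MBAR is such an estimator.

\textit{Theorem 4.}
If $\nu\ge(\kappa_+^2+2B^2)/(2\beta\delta^2)$, then, without assuming Eq.~(\ref{eq:poinc}),
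\begin{equation}
\sigma^2_{\rm inv}\le\frac{7R\,|\Lambda|\max q}{\kappa_-}\;\sigma^2_{\rm STUS}.
\end{equation}
For a flat $q$ and $\delta\propto\beta^{-1/2}$, neither the factor nor the required rate depends on temperature.

\textit{Proof.}
For a function $u(\xi,x)$, let $\ell(u)$ be the difference between its Boltzmann averages over the two bins.
To first order, the error of the STUS estimator is the time average of a function $h$ of mean zero.
If $\beta E$ is changed by $-\tau u$ with $\tau$ small, the limit of the estimator changes by $\tau\langle hu\rangle$, and $\Theta$ changes by $\tau\ell(u)$.
Consistency forces $\langle hu\rangle=\ell(u)$.
Label moves do not contribute to the Dirichlet form of $u$, so Eq.~(\ref{eq:kv}) gives
\begin{gather}
\sigma^2_{\rm STUS}\ge2\ell(u)^2/\mathcal E_0(u),\label{eq:low}\\
\mathcal E_0(u)=\beta^{-1}\!\int\!d\xi\,dx\,q\,\pi_\xi\left(|\partial_\xi u|^2+|\nabla u|^2\right).\nonumber
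\end{gather}

Given $g$, put $u_g=\sum_m\chi_m(\eta)g_m(x)$.
Linearizing the inverted STUS estimator and using $W_mA_\xi=\mathcal Z^{-1}\chi_me^{-\beta E}$ in Eq.~(\ref{eq:kv}) gives
\begin{equation}
\sigma^2_{\rm inv}=2\sup_g\,\ell(u_g)^2/\mathcal E(g).
\label{eq:up}
\end{equation}
In the cell $\lambda_m<\eta<\lambda_{m+1}$, direct differentiation gives
\begin{align}
|\partial_\xi u_g|^2+|\nabla u_g|^2\le{}&2\chi_m|\nabla g_m|^2+2\chi_{m+1}|\nabla g_{m+1}|^2\nonumber\\
&+\frac{\kappa_+^2+2B^2}{\delta^2}(g_{m+1}-g_m)^2 .
\end{align}
In this cell $\pi_\xi\le\sqrt e\min(\mu_m,\mu_{m+1})$, by Eq.~(\ref{eq:dom}).
Because $\partial_\xi\eta\ge\kappa_-$, both $\int d\xi\,\chi_m(\eta)$ and the length of a cell at fixed $x$ are at most $\delta/\kappa_-$.
Integrating over $\xi$ first, and using the bound on $\nu$, we find
\begin{equation}
\mathcal E_0(u_g)\le\frac{2\sqrt e\,\delta\max q}{\kappa_-}\,(S+\nu J).
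\end{equation}
Now apply Eq.~(\ref{eq:dir}), $M\delta\le2|\Lambda|$, and $4\sqrt e<7$, and compare Eqs.~(\ref{eq:low}) and (\ref{eq:up}). $\square$

To summarize, inverting the umbrellas and maximizing over the reaction coordinate gives an exact tempering method for the PMF.
Under the conditions of the Proposition, it replaces the Arrhenius cost of a hidden barrier by the polynomial cost (\ref{eq:cost}).
On other landscapes, its variance stays within a temperature-independent factor of that of STUS.

The efficiency bounds concern overdamped dynamics in continuous time, with the maximization done exactly.
We have not analyzed inertia or time-step errors, and we do not claim that aqueous malonaldehyde satisfies the curvature condition.
That condition excludes a barrier whose unstable mode is not coupled to $\xi$, and saddles with more than one unstable direction.
Theorem 3 does not cover methods that change the temperature or bias a second variable, nor the transient phase of adaptive methods.
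Relative to methods with a second variable, the advance is a one-dimensional ladder for arbitrary coupling that uses no second derivatives and has a proven cost.

Finally, the method asks nothing new of an electronic structure program.
The maximizer is found by the iteration $\xi\leftarrow\xi-[\eta(\xi,x)-\lambda_m]/\kappa_+$.
Each iteration takes one ordinary force evaluation and contracts the error by the temperature-independent factor $1-\kappa_-/\kappa_+$.
By Eq.~(\ref{eq:G}), the evaluation at the maximizer also supplies the forces on all the other coordinates.

\end{document}
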